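# Confluent Persistence with Doubly Logarithmic Overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

Collette, Iacono and Langerman made any linked data structure confluently persistent with $O(\log n)$ time per modification and $O(\log c\log n)$ time per pointer followed. Here $n$ is the number of modifications and $c$ is the in-degree. Their result requires merged versions to have no node in common.

We reduce the time exponentially. On a word RAM with $O(n)$ words of space, a query step takes $O(\log\log n)$ time and an update step takes $O((\log\log n)^2)$ time, both expected amortized. The bounds do not depend on the in-degree. Merges need not be disjoint: it suffices that versions have polynomial size. A deterministic variant takes $(\log\log n)^{O(1)}$ time per step. With no restriction on merges or sizes, we obtain $O(\log n)$ time per step.

## 1. Introduction

### 1.1 Model

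We use the model of [CIL, Section 2], without its restrictions on in-degree and merges.

A *version* is a nonempty set of nodes, one of which is the root. Its *size* is its number of nodes. A node has $O(1)$ fields, each holding nil, a data word, or a pointer to a node of the same version.

An *operation* names zero, one or two existing versions, possibly the same version twice. It works on the disjoint union of private copies of these inputs. It starts with pointers to their roots and may hold any number of temporary pointers. It proceeds online by *steps*: read a field, compare two pointers, write a field, create a node, or delete a node. A node may be deleted only when no remaining node points to it, and is not used afterwards.

A *query* only reads and compares. An *update* may use all steps, and ends with a step that designates a root and so creates a new version. An update with two inputs is a *merge*. Writes, creations, deletions and root designations are *modifications*.

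We use three parameters:

- $n$ is the number of modifications so far.
- $N$ is the maximum of $n$ and the largest size of a version.
- $D$ is $2+\log R$, where $R$ is the largest number of paths from the sources of the version DAG to one version. Up to an additive constant, this is the *effective depth* of [FK]. Always $D\le n+2$.

Logarithms are binary, and are taken to be at least 1 inside asymptotic bounds.

A merge is *disjoint* if its inputs do not contain copies of the same created node. If all merges are disjoint, a version contains at most one copy of each created node, so $N=n$.

### 1.2 Previous results

Without merges, Driscoll, Sarnak, Sleator and Tarjan [DSST] obtained constant amortized overhead for bounded in-degree. Dietz [Di] obtained $O(\log\log n)$ expected amortized overhead for arrays, and hence for any in-degree.

Fiat and Kaplan [FK] gave the first general transformations that allow merges. Their deterministic method takes $O(D+\log n)$ time per step and $O(D)$ words per write. Their randomized methods make the dependence on the depth polylogarithmic, but may err and use more than constant space per write.

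The depth $D$ can be $\Theta(n)$ even with disjoint merges and versions of size two. From $\{x,y\}$, derive $\{x\}$ and $\{y\}$ by deletions, merge them, and repeat.

For disjoint merges, Collette, Iacono and Langerman [CIL] give $O(\log n)$ amortized time per modification and $O(\log c\log n)$ amortized time per pointer followed, where $c$ is the maximum in-degree. Their space is linear for bounded $c$. I know of no later improvement of these bounds, on a RAM or otherwise.

### 1.3 New results

We work on a word RAM. Times are expected amortized unless stated otherwise, and answers are always correct. The parameters need not be known in advance.

**Theorem 1.** Suppose a word has $\Omega(\log N)$ bits. Every linked data structure, with any in-degree and any merges, can be made confluently persistent with either of the following guarantees.

- **(a)** The space is $O(n)$ words. A query step takes $O(\log\log N)$ time, and an update step takes $O((\log\log N)^2)$ time.
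- **(b)** Every step takes $O(\log\log N)$ time. The space is $O(\log\log N)$ words per update step.

Both structures can be made deterministic by multiplying the amortized times by $O((\log\log N)^2)$.

In the setting of [CIL] we have $N=n$, and the bounds compare as follows. Every row uses $O(1)$ words per modification, the first for bounded $c$.

| | Merges | Following a pointer in a query | Update step |
|---|---|---|---|
| [CIL] | disjoint | $O(\log c\log n)$ | $O(\log n)$ to modify, $O(\log c\log n)$ to follow a pointer |
| Theorem 1(a) | any with $N=n^{O(1)}$ | $O(\log\log n)$ | $O((\log\log n)^2)$ |
| Theorem 1(a), deterministic | any with $N=n^{O(1)}$ | $O((\log\log n)^3)$ | $O((\log\log n)^4)$ |

As in the formal model of [CIL], nodes are deleted one at a time. Nodes that are merely abandoned, such as the discarded half of a split string, still count towards $N$. Abandoned nodes and repeated self-merges can make $N$ exponential. The next theorem covers that case, with superlinear space.

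**Theorem 2.** With no restriction on merges, sizes or in-degree, confluent persistence can be achieved with
$$O(\log D+\log\log n)\subseteq O(\log n)$$
time per step and $O(\log D)$ words per update step. Words of $\Omega(\log n)$ bits that can address the memory suffice. Nodes may even have arbitrarily many fields, indexed by words.

Space bounds count what is kept between operations. We also use scratch space of $O(\log\log N)$ words, or $O(\log D)$ in Theorem 2, per step of the longest operation.

### 1.4 Outline and sources of ideas

Following [FK], we identify a node with its *pedigree*, the path along which it travelled through the version DAG. The construction has three parts.

1. Section 3 manipulates pedigrees in time logarithmic in their compressed length. It uses levels as in [FK], canonical shared trees as in Pugh and Teitelbaum [PuT], and a prefix search inspired by Waldvogel et al. [WVTP].
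2. Section 4 keeps the compressed length $O(\log N)$, however large $D$ is. It copies a few nodes per deletion, in the spirit of Baker's incremental garbage collector [Ba].
3. Section 5 encodes old parts of pedigrees in $O(1)$ words each. It combines a scaled form of Ball–Larus path numbering [BL] with the logarithmic method [BS].

## 2. Tools

Dictionaries with $O(1)$-word keys can be kept in linear space with $O(1)$ expected amortized time per operation [DKM+]. Dynamic predecessor search on $k$-bit keys that fit in $O(1)$ words takes linear space and $O(\log k)$ expected amortized time [MN].

These are our only uses of randomness. For $O(\log N)$-bit keys, both problems have deterministic linear-space solutions with $O((\log\log N)^2)$ time per operation [AT].

The next lemma is Dietz's persistent array [Di]. We include a proof to show that it uses randomness only through these two tools.

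**Lemma 3.** A rooted forest grows by the addition of roots and leaves. The newest vertex may be given items of distinct colours. A query $(v,\gamma)$ asks for the item of colour $\gamma$ at the nearest ancestor of $v$ that has one, counting $v$ itself. With $m$ vertices and items, this can be supported in $O(m)$ space. Amortized, each operation takes $O(\log\log m)$ time plus $O(1)$ dictionary and predecessor operations on $O(\log m)$-bit keys.

*Proof.* Rebuild whenever $m$ doubles, and fix $g=\Theta(\log m)$ in between. Keep an Euler tour, with an opening and a closing element for each vertex, in a list with constant-time insertion and order comparison [DS].

An item at $v$ adds two elements of its colour $\gamma$. One goes just before the opening of $v$ and stores the item. The other goes just after the closing of $v$ and stores the previous answer to $(v,\gamma)$. A query $(v,\gamma)$ is then answered by the last element of colour $\gamma$ before the opening of $v$.

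Divide the list into consecutive *runs*, and the elements of each colour into consecutive *groups*. Keep each in a balanced tree, and halve it when it exceeds $2g$ elements. A new element joins the run of its predecessor and the group of its predecessor of the same colour, or the first group if there is none. When a run or group is halved, the first element of its second half becomes *special*. A dummy first element of the list is also special.

There are $O(m/g)$ special elements. Maintain increasing $O(\log m)$-bit labels on them, with $O(\log m)$ amortized relabelings per insertion [DS]. This is $O(m)$ relabelings in total. For each colour, keep in a predecessor structure the labels of the first elements of all its groups but the first.

To answer a query, find the nearest special element at or before the opening of $v$, using the tree of its run. One predecessor search with that label finds the right group. Search the group by order comparisons. Both tree searches take $O(\log g)$ time. ∎

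## 3. A store for pedigrees

We first build a confluently persistent *store*. Its objects, called *cells*, are never deleted. A cell may have any number of fields, named by $O(1)$-word keys and initially nil.

### 3.1 Pedigrees and records

The *history DAG* has a *version vertex* for each update. If the update has one input, an edge enters this vertex from that input. If it has two, we first add a *merge vertex* with an edge from each input, and then an edge from the merge vertex to the version vertex. Parallel edges are distinct. Each cell created by the update gets its own *birth edge*, which enters the version vertex and has no starting vertex.

A *pedigree* is a path that begins with a birth edge. The cells present at a vertex $v$ correspond bijectively to the pedigrees ending at $v$: passing along an edge $e$ turns the cell $p$ into the cell $pe$. We write $\alpha\preceq p$ if $\alpha$ is a prefix of $p$.

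An operation keeps its writes in a private dictionary. A read consults this dictionary first and the input version second. An update ends with a *commit* of its new cells and writes at its vertex $v$. Each field written yields one *record* $(\alpha,f,y)$. Its *location* $\alpha$ is a pedigree ending at $v$, and $f$ is the field name. The final value $y$ is nil, data, or a pedigree ending at $v$.

Induction along $p$ gives the following rule [FK].

> **Read rule.** To read field $f$ of $p$, find the record $(\alpha,f,y)$ with the longest location $\alpha\preceq p$. If there is none, return nil. Otherwise write $p=\alpha r$. If $y$ is a pedigree, return $yr$; otherwise return $y$.

### 3.2 Pedigrees as words

Each vertex receives, when created, a *level* $\ell(v)\in\{0,\dots,L\}$. We require:

- **(F)** At most one edge enters each vertex from a vertex of the same level.

An edge *crosses threshold $j$* if one end has level less than $j$ and the other has level at least $j$. A path is *tame* if it crosses each threshold at most nine times. In this section we assume that all pedigrees handled are tame.

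The vertices, in order of creation, are divided into $b\ge0$ *frozen blocks* followed by a *young part*. Frozen blocks are needed only in Section 5; until then $b=0$.

The following edges are *cut edges*, and each has a *priority*:

- Birth edges and edges leaving a frozen block have priority $\infty$.
- An edge between young vertices of different levels has as its priority the position of the most significant bit in which the two levels differ.

All other edges are *inner*. An *inner path* is a possibly empty path of inner edges.

Split a pedigree after each cut edge. The pieces that end in a cut edge are its *letters*, and each has the priority of its cut edge. The word formed by the letters is the *stem*. The remaining inner path is the *tail*. Thus $\alpha\preceq p$ if and only if the stem of $\alpha$ is a prefix of the stem of $p$, and the tail of $\alpha$ is a prefix of the maximal inner path that follows it in $p$.

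We need two facilities for inner paths.

- **(N) Names.** Every inner path handled has a unique $O(1)$-word name. Concatenation, and removal of a given prefix, take $O(1)$ time on names.
- **(B) Buckets.** A *bucket* holds the records whose field and location stem have given values. Records are inserted chronologically. Given an inner path $\rho$ starting at the end of that stem, the bucket returns the record whose location has the longest tail $\preceq\rho$, if any. Buckets use linear space and time $\tau$ per operation.

In the young part, the inner edges form a forest by (F). An inner path is therefore named by its endpoints. Lemma 3, with one colour per bucket, gives (B) with $\tau=O(\log\log n)$.

Represent a word by its *Cartesian tree*. The root is the leftmost letter of maximum priority, and the subtrees represent the words on its two sides.

**Lemma 4.** The tree of any contiguous subword of a tame stem has height at most $h=O(b+\log(L+2))$.

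*Proof.* At most $b+1$ letters have priority $\infty$. Priorities do not increase down the tree. Consider a subtree whose root has finite priority $i$. All its cut edges join young vertices and preserve $z=\lfloor \ell/2^{i+1}\rfloor$. The inner paths between them preserve levels. Hence every cut edge of priority $i$ in this subtree crosses the same threshold $z2^{i+1}+2^i$, and there are at most nine of them. A downward path therefore contains at most nine letters of each of the $O(\log(L+2))$ finite priorities. ∎

Tree nodes are immutable and store their subtree sizes. A dictionary keyed by (left child, letter, right child) ensures that equal trees are the same object. A pedigree is thus represented uniquely by a tree identifier and a tail name, and equality takes $O(1)$ time.

We split and concatenate words as in a treap [SA], with path copying. A split follows one downward path. A concatenation merges the right spine of one tree with the left spine of the other. Each takes $O(h)$ time and creates $O(h)$ nodes.

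Appending an edge to a pedigree either extends the tail or appends one letter, so it takes $O(h)$ time.

The replacement $\alpha r\mapsto\beta r$ in the read rule also takes $O(h)$ time. Split off the stem of $\alpha$ and isolate the inner path that follows it. In that path, replace the tail of $\alpha$ by the tail of $\beta$, using (N). Then reassemble the word with the stem of $\beta$ in front. Every intermediate word is a subword of the old or the new stem, so Lemma 4 applies to it.

### 3.3 Finding the right record

A prefix $y$ of a word $x$ is an *anchor* of $x$ if $y$ is empty, or if the last letter of $y$ has priority at least that of every later letter of $x$. The definition gives three facts.

- **(A1)** The nonempty anchors of $x$ end exactly at the letters on the right spine of its tree.
- **(A2)** If $y$ is an anchor of $x$ and $y\preceq z\preceq x$, then $y$ is an anchor of $z$.
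- **(A3)** An anchor of an anchor of $x$ is an anchor of $x$.

For every record with field $f$, and every anchor $x$ of the stem of its location, we keep an *entry* $(f,x)$. The entry for the empty word is implicit and always present. By (A3), the entries for $f$ are closed under taking anchors.

A nonempty entry $(f,x)$ stores its bucket, which may be empty, and a *default*. The default is the record with field $f$ whose location is the longest proper prefix of the path $x$, if there is one. Defaults never change, because a later record cannot end at a vertex that precedes the end of $x$.

To index the entries, write a nonempty word as $y=x\pi\sigma$, where $x$ is its longest proper anchor and $\sigma$ is its last letter. Store $(f,y)$ in a dictionary under the key
$$(\text{identifier of entry }(f,x),\ \text{identifier of the tree of }\pi,\ \sigma).$$

**Lemma 5.** The record required by the read rule can be found in $O(h+\tau)$ time. A record can be inserted in the same time.

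*Proof.* We first find the longest prefix $z$ of the stem of $p$ for which $(f,z)$ is an entry. Descend the tree of the stem. Let $x$ be the part of the stem to the left of the current subtree. We maintain that we hold the entry $(f,x)$, and that $z$ either equals $x$ or ends in the current subtree.

Let $\sigma$ be the root letter of that subtree and $\pi$ the word of its left subtree. Put $y=x\pi\sigma$. The last letter of $x$, if any, is a tree ancestor of $\sigma$, and all letters of $\pi$ have priority strictly below that of $\sigma$. So $x$ is the longest proper anchor of $y$, and one dictionary lookup decides whether $(f,y)$ is an entry.

If it is, then $y\preceq z$, and we go right. If it is not, we go left. This is correct because $y$ is an anchor of every prefix that ends at $\sigma$ or in its right subtree, so none of those prefixes has an entry. On reaching an empty subtree we have $x=z$.

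If $z$ is empty, no record applies. Otherwise let $\rho$ be the maximal inner path following $z$ in $p$. The stem of every applicable record has an entry, so it is a prefix of $z$. Query the bucket of $(f,z)$ with $\rho$. If it returns a record, that is the answer. Otherwise the answer is the default.

To insert a record with location $\alpha$ and field $f$, first find the record $\omega$ that currently applies to $(\alpha,f)$, if any. Walk down the right spine of the stem of $\alpha$ and create each missing entry, with default $\omega$. Then insert the record into its bucket.

It remains to check these defaults. Suppose the entry for an anchor $x$ was missing. If an existing record for $f$ had a location $\alpha'$ with $x\preceq\alpha'\preceq\alpha$, then $x$ would be an anchor of the stem of $\alpha'$ by (A2), and the entry would exist. So every record that applies to $(\alpha,f)$ has a location that is a proper prefix of $x$. The longest is that of $\omega$, as required. ∎

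When an operation ends, we delete the tree nodes it created, except those reachable from its records and its root pedigree. This takes time proportional to the number created. We have proved the following.

**Proposition 6.** Assume (F), (N), (B), and that all pedigrees handled are tame. A read takes $O(h+\tau)$ time. A commit of $O(m)$ cells and records, with $m\ge1$, takes $O(m(h+\tau))$ time. An update with $r$ reads and such a commit retains
$$O(\min\{(r+m)h,\ mk\})$$
words, where $k$ bounds the number of letters in each pedigree it stores.

### 3.4 Proof of Theorem 2

Use one cell per node, ignore deletions, and freeze nothing. Give sources level 0, and give a vertex with one parent the level of that parent. If the parents of a merge vertex have levels $i$ and $j$, give it level $\max(i,j)$ when $i\ne j$, and $i+1$ when $i=j$.

Condition (F) holds. Levels never decrease along an edge, so every path is tame. By induction, at least $2^{\ell(v)}$ paths lead from sources to $v$, so $L\le D$. Apply Proposition 6 with $h=O(\log D)$ and $\tau=O(\log\log n)$. ∎

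## 4. Renewal

We now obtain $L=O(\log N)$. The level will be roughly the logarithm of the version size. Deletions can make this quantity oscillate, so we move nodes to fresh cells before their pedigrees cease to be tame.

### 4.1 The simulation

Each node of a version is represented by a *current cell*. The current cells form a doubly linked queue, kept in the store. The store's root for each version is a fresh *header* cell. It points to the ends of the queue and to the current cell of the user's root.

Each cell has a *forward* field, which is nil while the cell is current. To *resolve* a pointer, follow the forward field of its target once if that field is not nil. We resolve every pointer before giving it to the user.

To *renew* a node, create a cell at the back of the queue and copy the node's user fields into it, resolving the pointers. Then unlink the old cell and set its forward field to the new cell. The old cell is now the node's *previous cell*.

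An update proceeds as follows.

1. If there are two inputs, concatenate their queues. The result is the queue at the merge vertex.
2. Run the user's steps. Append created nodes to the back of the queue, and unlink deleted nodes.
3. Let $d$ be the number of input nodes deleted and $s$ the resulting size. Renew the first $\min(s,7d)$ nodes of the queue, in order.
4. Create the header and commit.

An update with $T$ steps, of which $m$ are modifications, makes $O(T)$ reads and commits $O(m)$ cells and records.

**Lemma 7.** A user pointer stored in a current cell points to the current or the previous cell of its target. Hence resolving it gives the current cell.

*Proof.* A pointer from $x$ to $y$ is written either by the user or by a renewal of $x$. At that moment it points to the current cell of $y$. Suppose $y\ne x$ is later renewed. Then $y$ moves behind $x$. Only renewals change the relative order of nodes, and they take nodes from the front. So $x$ is renewed or deleted before $y$ is renewed again. If $y=x$, every renewal of $y$ rewrites the pointer. ∎

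### 4.2 Levels

Let $s(v)$ be the number of user nodes at vertex $v$. We define an approximation $\mu(v)$ to it. At a merge vertex, both $s$ and $\mu$ are sums over the two incoming edges.

Let $v$ be a version vertex with parent $u$, taking $s(u)=\mu(u)=0$ if there is no parent. Suppose the update deletes $d$ input nodes and creates $a$ nodes that survive it. Then $s(v)=s(u)+a-d$. Put
$$
\mu(v)=\begin{cases}\mu(u)+a&\text{if }\mu(u)+a\le2s(v),\\ s(v)&\text{otherwise.}\end{cases}
$$
In the second case, call $(u,v)$ a *reset edge*.

By induction, $s\le\mu\le2s\le4N$ at every vertex. Only reset edges can decrease $\mu$. Define
$$\ell(v)=\lfloor\log\mu(v)\rfloor .$$
Then $L=O(\log N)$. Condition (F) holds, since merging two vertices of level $j$ gives level $j+1$.

**Lemma 8.** The pedigree of a current cell contains $O(\log N)$ reset edges and crosses each threshold downward at most once.

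*Proof.* The cell is current at every vertex of its pedigree. Let $B(v)<s(v)$ be the number of cells behind it in the queue at $v$. Entering a merge vertex does not decrease $B$.

Consider a version vertex $v$ after the cell's birth, with $d$ deletions. The cell is not renewed there, so $7d<s(v)$, and exactly $7d$ nodes move from ahead of it to behind it. At most $d$ input nodes behind it are deleted. Hence $B$ increases by at least $6d$.

Let $\Phi=2s-\mu\ge0$. Entering a merge vertex does not decrease $\Phi$. An edge $(u,v)$ into a version vertex is a reset edge exactly when $\Phi(u)+a-2d<0$, and then $\Phi(v)=s(v)$. Otherwise $\Phi(v)=\Phi(u)+a-2d$.

Let two consecutive reset edges of the pedigree enter $v$ and $v'$. Let $d^*$ be the sum of the deletion counts along the pedigree after $v$, up to and including $v'$. The previous paragraph gives $2d^*>s(v)$. Therefore
$$s(v')>B(v')\ge6d^*>3s(v). \tag{1}$$
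So there are $O(\log N)$ reset edges.

If a reset edge $(u,v)$ of the pedigree crosses threshold $j$ downward, then
$$s(v)=\mu(v)<2^j\le\mu(u)\le2(s(v)+d)<3s(v).$$
By (1), the intervals $(s(v),3s(v))$ for different reset edges are disjoint. ∎

For an edge $e=(u,v)$ define
$$\delta(e)=\max\{0,\lceil\log(\mu(u)/\mu(v))\rceil\}.$$
Let $\delta(p)$ be the sum of $\delta$ over the non-birth edges of a path $p$.

Call a path *good* if it has $O(\log N)$ reset edges and crosses each threshold downward at most four times. Upward and downward crossings alternate, so a good path is tame, and its levels have total variation $O(\log N)$. Moreover, $\delta$ is nonzero only on reset edges, where it is at most one more than the drop in level. Hence
$$\delta(p)=O(\log N)\quad\text{for every good path }p. \tag{2}$$
Subpaths of good paths are good.

**Lemma 9.** Every pedigree handled by the simulation is good.

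*Proof.* In an input version we access only the header, current cells and previous cells. The pedigree of the header is a birth edge. Current cells are covered by Lemma 8.

The pedigree of a previous cell consists of a part along which it was current, the edge into the vertex where it was replaced, and the path then followed by its replacement. Lemma 8 applies to the first and last parts. So the pedigree has $O(\log N)$ reset edges and at most three downward crossings of each threshold.

A commit appends at most two edges, and only the last can decrease the level. ∎

Proposition 6, with $b=0$ and $h=O(\log\log N)$, now proves **Theorem 1(b)**. The deterministic variant is treated in Section 5.3.

## 5. Linear space

A stored pedigree may still have $\Theta(\log N)$ letters. We therefore freeze all but about a $1/\log N$ fraction of the history into a few blocks, each contributing at most one letter. This requires names and buckets for frozen blocks, and a compact way to rebuild the store when the blocks change.

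### 5.1 Names and buckets in a frozen block

**Lemma 10.** A frozen block can be preprocessed in linear time and space so that (N) and (B) hold for its good inner paths, with $\tau=O(\log\log N)$.

*Proof.* The definitions of $\mu$ and $\delta$ give, at every vertex $v$,
$$\sum_{e=(u,v)}2^{-\delta(e)}\mu(u)\le\mu(v).$$
Induction on $v$ then gives, for all vertices $u$ and $v$,
$$\sum_{p:\,u\to v}2^{-\delta(p)}\le\mu(v)/\mu(u)\le4N. \tag{3}$$

Process the block in reverse order of creation, and define
$$W(u)=1+\sum_{e=(u,x)\text{ inner}}\left\lceil2^{-\delta(e)}W(x)\right\rceil .$$
Each ceiling adds less than 1. Unrolling the recurrence and using (3),
$$W(u)\le\sum_v(1+\operatorname{outdeg}v)\sum_{p:\,u\to v}2^{-\delta(p)}=O(nN).$$

Order the inner edges leaving $u$. Let $o(e)$ be 1 plus the sum of the ceiling terms of the edges before $e$, and put
$$A_e(t)=o(e)+2^{-\delta(e)}t .$$
As $e=(u,x)$ ranges over these edges, the images $A_e([0,W(x)))$ are disjoint subintervals of $[1,W(u))$.

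For an inner path $p=e_1\cdots e_k$ ending at $x$, define
$$A_p=A_{e_1}\circ\dots\circ A_{e_k},\qquad J(p)=A_p([0,W(x))).$$
The empty path has the identity map. For inner paths $p$ and $q$ with the same starting vertex,
$$q\preceq p\iff A_p(0)\in J(q). \tag{4}$$
There are three cases to check. If $q\preceq p$, then $J(p)\subseteq J(q)$. If the paths diverge, their intervals are disjoint. If $p$ is a proper prefix of $q$, then $J(q)\subseteq A_p([1,W(x)))$, which excludes $A_p(0)$.

*Names.* Write $A_p(t)=(z_p+t)/2^{\delta(p)}$. Then $z_p$ is a nonnegative integer of magnitude $O(nN2^{\delta(p)})$. By (2), it has $O(\log N)$ bits when $p$ is good. Name $p$ by its endpoints, $z_p$ and $\delta(p)$. By (4), distinct paths have distinct names. The identities
$$z_{pq}=z_p2^{\delta(q)}+z_q,\qquad\delta(pq)=\delta(p)+\delta(q)$$
give concatenation and prefix removal in $O(1)$ time.

*Buckets.* Associate the interval $J(q)$ with a record whose location has tail $q$. By (4), a query $\rho$ asks for the innermost interval containing $A_\rho(0)$. The answer is a step function of this point. Store the breakpoints of the function in a predecessor structure.

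All breakpoints are multiples of $2^{-K}$, where $K=O(\log N)$ is the bound in (2) at the time of freezing. The keys therefore have $O(\log N)$ bits. Query points can be rounded down to such a multiple.

Records arrive chronologically, so a new tail $q$ is not a prefix of an earlier tail in its bucket. Every earlier interval thus contains $J(q)$ or is disjoint from it. The step function is constant on $J(q)$, and the insertion sets at most two breakpoints. ∎

### 5.2 Compact transcripts

Names change when blocks are combined. We will recompute them by replaying the updates concerned. An update may make many reads per modification, so we cannot afford to record all its steps.

Let $\lambda=\lceil\log (N+2)\rceil$.

**Lemma 11.** The simulation can be extended, at a constant-factor cost and with all pedigrees remaining good, so that the following holds. An update with $T$ steps and $m$ modifications produces a *transcript* of $O(m)$ words. From the transcript, its commit can be reconstructed with $O(\min\{T,m\lambda\})$ reads of its inputs and proportional additional time.

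*Proof.* We first give every current cell a short access path, using extra cells called *directories*. To *attach* a cell $y$ under a directory $z$ with key $\kappa$, write a pointer to $y$ in field $\kappa$ of $z$, and store $z$ and $\kappa$ in two extra fields of $y$.

Each vertex has a *top directory*, and the header of a version points to it. We maintain it by the following rules.

- A source creates a new top directory.
- At a merge vertex $x$, call the edge $(u,x)$ from the input with smaller $\mu$ *light*, breaking ties arbitrarily. The top directory of the other input remains on top. The top directory of $u$ is attached under it with key
$$\left(\ell(u),\ \lfloor\mu(x)/2^{\ell(u)}\rfloor\right).$$
- Along a reset edge, create a new top directory and attach the old one under it with a special key $*$. Along any other edge into a version vertex, keep the top directory.
- Finally, attach each new current cell under the top directory of the new version. Its key is the serial number of its birth edge.

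This adds $O(m)$ cells and writes to the update.

No directory uses a key twice. It receives children only while it is on top, and during that time $\mu$ does not decrease. A merge whose light input has level $j$ increases $\mu$ by at least $2^j$. So keys with first coordinate $j$ have strictly increasing second coordinates. The key $*$ is used only at the directory's birth, and the serial numbers are distinct.

The *address* of a current cell $y$ is the sequence of keys leading to it from the top directory. Read from the bottom, it consists of one serial number, followed by one key for each light or reset edge of the pedigree of $y$, in order. Light edges increase the level, so Lemma 8 shows that there are $O(\log N)$ keys.

The whole address can be encoded in $O(\log N)$ bits. The second coordinate for a light edge $(u,x)$ has at most $\ell(x)-\ell(u)+1$ bits. Encode each first coordinate by its difference from the preceding one. With self-delimiting codes, both contributions are bounded by a constant times the number of keys plus the total variation of the level. Both quantities are $O(\log N)$.

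We can compute an address by following the upward pointers, and recover the cell by following the keys downward. Each takes $O(\log N)$ reads. Every directory visited was on top at some vertex of the pedigree of $y$. Its own pedigree is therefore a path without reset edges followed by a suffix of the pedigree of $y$. Such a pedigree is good, and remains good when extended by a commit.

The transcript lists the $O(m)$ new cells and writes of the commit. These mention $O(m)$ input cells, each a current cell or a top directory of its input. We identify those cells in one of two ways.

*Case $T>m\lambda$.* Store the addresses of the current cells; top directories are found from the headers. This takes $O(m)$ words. Computing the addresses, or following them later, takes $O(m\lambda)$ reads, which is $O(T)$.

*Case $T\le m\lambda$.* Every input cell touched by the simulation, other than a header, was first obtained by reading a field of another cell in that input version. These first discoveries form at most two trees, rooted at the headers, with $O(T)$ vertices in total. In this case the simulation never reads a child field of a directory, so the edge labels come from a set of constant size. Encode the trees by their traversals in $O(T)$ bits, which is $O(m)$ words. Identify the mentioned cells by their preorder numbers. Traversing the trees recovers them with $O(T)$ reads. ∎

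Transcripts do not depend on the division into blocks. We keep them permanently, together with the history DAG and the values $s$ and $\mu$. All this takes $O(n)$ words.

### 5.3 Proof of Theorem 1(a)

Blocks consist of whole updates. The *weight* of a set of updates is its number of modifications.

After each update, test whether the young part has weight at least $n/\lambda$. If it does, do the following.

1. Let $I$ be the young part. While a frozen block precedes $I$ and the last such block has weight at most twice that of $I$, absorb that block into $I$.
2. Discard all tree nodes, entries, buckets and records created by updates in $I$. Discard the structure of Lemma 3.
3. Make $I$ a frozen block and preprocess it by Lemma 10.
4. Replay the updates of $I$ in order from their transcripts.

**Correctness.** A pedigree stored by an update before $I$ lies entirely in the retained blocks. Its letters and names are unchanged. Tree nodes, entry keys and defaults refer only to objects created by the same or an earlier update.

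The location stem of a record from $I$ ends in $I$, so its entry and bucket were also created by an update in $I$. Thus no retained bucket contains a discarded record. Step 2 therefore leaves a valid store for exactly the updates before $I$. Each replay reads only earlier versions, which by induction are already represented correctly.

**Number of blocks.** Each frozen block has more than twice the weight of the next. At the most recent freezing, the last block had at least a $1/\lambda$ fraction of the total weight. Hence $b\le1+\log\lambda$, and both $h$ and $\tau$ are $O(\log\log N)$.

By Proposition 6 and Lemma 11, query steps and the first execution of update steps take $O(\log\log N)$ amortized time.

**Space.** The $j$th oldest block has weight at most $n/2^{j-1}$. A pedigree ending in it has at most $j$ letters. The young part has weight less than $n/\lambda$, and a tame pedigree ending there has $O(b+L)=O(\lambda)$ letters. By Proposition 6, the store occupies
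$$O\Big(\sum_{j\ge1}j\,\frac{n}{2^{j-1}}+\lambda\cdot\frac n\lambda\Big)=O(n)$$
words.

**Rebuilding time.** Charge the discarding of objects to their creation. Preprocessing a block is dominated by replaying it. It remains to count the work in replays.

Let $n$ and $\lambda$ now denote their final values. Suppose update $v$ has $T_v$ steps and $m_v$ modifications, and that $n_v$ modifications have been made when it ends. Put $T=\sum_vT_v\ge n$.

The first frozen block containing $v$ has weight at least $n_v/\lambda$. Each later replay of $v$ multiplies the weight of its block by at least $3/2$. Writing $\log^+x=\max(0,\log x)$, the number of replays of $v$ is therefore
$$O\Big(1+\log\frac{\lambda n}{n_v}\Big)=O\Big(\log\lambda+\log^+\frac{n}{\lambda n_v}\Big).$$

Each replay involves $O(\min\{T_v,m_v\lambda\})$ reads and committed items. Use the bound $T_v$ for the first term and $m_v\lambda$ for the second. Since
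$$\sum_v m_v\log^+\frac{n}{\lambda n_v}\le\sum_{1\le i\le n/\lambda}\log\frac{n}{\lambda i}=O(n/\lambda),$$
all replays together involve $O(T\log\lambda+n)=O(T\log\log N)$ reads and committed items. Each costs $O(\log\log N)$ time. This is $O((\log\log N)^2)$ per update step, as claimed.

**Deterministic variants.** Only $N^{O(1)}$ objects exist at any time. Indeed, an input version has $O(N\log N)$ accessible cells, each pedigree has $O(\log N)$ letters, and equal trees are shared. If freed identifiers are reused, every dictionary and predecessor key has $O(\log N)$ bits. Replacing these structures by those of [AT] keeps the space bounds and multiplies the times in (a) and (b) by $O((\log\log N)^2)$. This completes the proof of Theorem 1. ∎

## 6. Limits

For nodes with word-indexed fields, the time in Theorem 2 is optimal when $D=(\log n)^{O(1)}$, among structures with $n(\log n)^{O(1)}$ space whose queries leave the memory unchanged. This follows from the known lower bound for persistent arrays (see [St]), whose reduction we recall.

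Let $X\subseteq[m]\times[m]$ be a set of $m$ keys, ordered lexicographically. Build a chain of $m$ versions of one node, in which version $j$ writes $j$ into field $i$ for every $(i,j)\in X$. The predecessor of $(i,j)$ is found by reading field $i$ in version $j$, or from a table of size $m$ if that field is nil. With $\Theta(\log m)$-bit words and $m(\log m)^{O(1)}$ space, this predecessor problem requires $\Omega(\log\log m)$ probes, even with randomization [PaT].

No matching lower bound is claimed for nodes with $O(1)$ fields. Our constructions also use random access and word arithmetic. Whether bounded in-degree permits constant overhead, and whether our bounds can be achieved on a pointer machine, are left open.
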